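\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[The optimal convergence factor of ParaOpt]{The optimal convergence factor of ParaOpt for linear diffusive problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
ParaOpt is a two-level time parallel method for optimality systems. For linear diffusive problems with distributed control and implicit Euler time stepping, it is known to converge when the regularization parameter $\alpha$ and the coarse step $\Delta t$ satisfy $\alpha>0.4544\,\Delta t$. We determine its worst-case convergence factor exactly, for every value of $\Delta t/\alpha$, allowing nonuniform decompositions and arbitrary terminal weights. The optimal condition is $\alpha\ge\kappa_*\Delta t$, with an explicit constant $\kappa_*=0.05308\ldots$, and a small change in the coarse Jacobian removes the condition altogether. For arbitrary control operators we show that the optimal bound fails, and we prove a substitute of optimal order, which extends to sectorial non-symmetric dynamics.
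\end{abstract}

\maketitle

\section{Introduction}

The optimality system of a time dependent control problem couples a state equation, which runs forward in time, to an adjoint equation, which runs backward. One can parallelize each of the two sweeps in time, for instance with the parareal algorithm \cite{LMT}, or one can decompose the coupled system itself. The ParaOpt algorithm of Gander, Kwok and Salomon \cite{GKS} takes the second route. It imposes continuity of the state and the adjoint between sub-intervals, and solves these matching conditions by a Newton iteration whose Jacobian is computed with a coarse time step $\Delta t$.

The analysis in \cite{GKS} treats $\dot y=Ay+c$ with $A$ symmetric negative definite, a uniform decomposition, and implicit Euler on both levels. Its main theorem bounds the spectral radius $\rho$ of the iteration matrix by
\begin{equation}\label{eq:old}
\rho\le\frac{0.79\,\Delta t}{\alpha+\sqrt{\alpha\Delta t}}+0.3,
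\end{equation}
where $\alpha$ is the regularization parameter, so that the method converges for $\alpha>0.4544\,\Delta t$. The term $0.3$ comes from the convergence factor of parareal, which Gander and Vandewalle \cite{GV} found to be
\begin{equation}\label{eq:rho0}
\rho_0:=\max_{x>0}\varrho(x)=0.2984\ldots,\qquad \varrho(x):=\frac{1-(1+x)e^{-x}}{x}.
\end{equation}
The closest later work is due to Bouillon, Samaey and Meerbergen \cite{BSM}. For uniform decompositions and general simultaneously diagonalizable propagators, they bound the contribution of each eigenvalue of $A$ in terms of the root of a scalar equation; they also treat tracking objectives and construct preconditioners. Kwok, Salomon and Tognon \cite{KST} showed that, for linear-quadratic problems and under auxiliary order conditions, the convergence rate has the order of the Runge--Kutta method used. Unstable scalar problems were considered in \cite{Tognon}. To our knowledge, the worst case over all diffusive problems has not been determined. Nor do we know of an explicit condition, uniform in the stiffness and in the time horizon, for controls that act on only part of the spatial domain, as in the heat equation experiment of \cite{GKS}.

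We first compute the supremum of $\rho$ exactly, as a function of $\Delta t/\alpha$. As a consequence, \eqref{eq:old} can be replaced by
\begin{equation}\label{eq:new}
\rho<\frac{0.25\,\Delta t}{\alpha+\sqrt{\alpha\Delta t}}+\rho_0,
\end{equation}
in which neither constant can be lowered, and convergence for all problems holds if and only if $\alpha\ge\kappa_*\Delta t$, where $\kappa_*=0.05308\ldots$. The admissible coarse step is thus about $8.5$ times larger than was known. The proof rests on an invariant disc for a scalar recurrence, and it does not need a uniform decomposition or a terminal weight that commutes with $A$. It also suggests a modified coarse Jacobian, for which $\rho\le\rho_0$ for \emph{every} $\alpha>0$ in the setting of \cite{GKS}.

One would like the same bound to hold for $\dot y=Ay+Bc$ with any $B$ of norm one. We show that it does not: the threshold $\kappa_*$ is too small, and $\rho$ can grow linearly in $\Delta t/\alpha$, so that even \eqref{eq:old} fails. We prove a bound with the correct growth, which gives convergence for $\alpha\ge\frac27\Delta t$, and we extend it to matrices $A$ with numerical range in a sector. The best constant in place of $\frac27$ remains open; it is at least $\frac1{15}$.

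Section \ref{sec:method} recalls the method and reduces its spectrum to a matrix recurrence. The optimal bound and the modified Jacobian are the subject of Section \ref{sec:sharp}, and general $A$ and $B$ that of Section \ref{sec:general}. Section \ref{sec:num} compares the bounds numerically and contains the counterexample. We conclude in Section \ref{sec:concl}. Two technical inequalities are proved in the appendix.

\section{ParaOpt for linear-quadratic problems}\label{sec:method}

We consider the minimization of
$$J(c)=\frac12\bigl\|Q^{1/2}(y(T)-y_{target})\bigr\|^2+\frac\alpha2\int_0^T\|c(t)\|^2dt$$
subject to $\dot y=Ay+Bc$ and $y(0)=y_{init}\in\R^n$. Here $\alpha>0$, all matrices are real, $B\ne0$, the weight $Q\neq0$ is symmetric positive semidefinite, and $A+A^T$ is negative semidefinite. All norms are Euclidean or spectral norms.

\subsection{Discrete formulation}
We split $[0,T]$ into $L$ sub-intervals of lengths $\Delta T_1,\dots,\Delta T_L$. There is one fine step $\delta t$, and the $\ell$th sub-interval has a coarse step $\Delta t_\ell\ge\delta t$. The length $\Delta T_\ell$ is an integer multiple of both steps. We set
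$$\Delta t:=\max_\ell\Delta t_\ell,\qquad \theta:=\frac{\|B\|^2\|Q\|\,\Delta t}{\alpha}.$$
The setting of \cite{GKS} is $B=Q=I$, with $\Delta T_\ell$ and $\Delta t_\ell$ independent of $\ell$.

Following \cite{GKS}, we discretize first and then optimize. For implicit Euler with step $\tau$, the optimality conditions are
$$y_{j+1}=(I-\tau A)^{-1}(y_j+\tau Bc_{j+1}),\quad \lambda_j=(I-\tau A^T)^{-1}\lambda_{j+1},\quad \alpha c_{j+1}=-B^T\lambda_j,$$
together with the final condition on the adjoint. Define
$$\Phi_{\ell,\tau}:=(I-\tau A)^{-\Delta T_\ell/\tau},\qquad
\Gamma_{\ell,\tau}:=\tau\sum_{j=1}^{\Delta T_\ell/\tau}(I-\tau A)^{-j}BB^T(I-\tau A^T)^{-j}.$$
The values $Y_\ell$, $\Lambda_\ell$ of the state and the adjoint at the right end of the $\ell$th sub-interval then satisfy, with $Y_0=y_{init}$,
\begin{equation}\label{eq:matching}
\begin{aligned}
Y_\ell-\Phi_{\ell,\tau}Y_{\ell-1}+\alpha^{-1}\Gamma_{\ell,\tau}\Lambda_\ell&=0, &&1\le\ell\le L,\\
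\Lambda_{\ell-1}-\Phi_{\ell,\tau}^T\Lambda_\ell&=0, &&2\le\ell\le L,\\
\Lambda_L-QY_L&=-Qy_{target}.
\end{aligned}
\end{equation}
For $\tau=\delta t$ we write this system as $\cA_{\delta t}Z=g$, where $Z=(Y_\ell,\Lambda_\ell)_{\ell=1}^L$. Taking $\tau=\Delta t_\ell$ on the $\ell$th sub-interval gives the coarse matrix $\cA_{\Delta t}$. ParaOpt is the iteration
$$\cA_{\Delta t}(Z^{k+1}-Z^k)=g-\cA_{\delta t}Z^k,$$
and $\rho$ denotes the spectral radius of $E:=I-\cA_{\Delta t}^{-1}\cA_{\delta t}$.

\subsection{Eigenvalue problem}
For $\zeta\in\C$, let
$$\Phi_\ell(\zeta):=(1+\zeta)\Phi_{\ell,\Delta t_\ell}-\zeta\Phi_{\ell,\delta t},\qquad
\Gamma_\ell(\zeta):=(1+\zeta)\Gamma_{\ell,\Delta t_\ell}-\zeta\Gamma_{\ell,\delta t},$$
and define, with a transpose and no conjugation,
\begin{equation}\label{eq:X}
X_0(\zeta):=0,\qquad X_\ell(\zeta):=\Phi_\ell(\zeta)X_{\ell-1}(\zeta)\Phi_\ell(\zeta)^T+\Gamma_\ell(\zeta).
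\end{equation}
The next lemma is a matrix version of the elimination carried out in \cite[Section 3.2]{GKS}.

\begin{lemma}\label{lem:eig}
The matrix $\cA_{\Delta t}$ is invertible. For $\zeta\ne0$, the number $-1/\zeta$ is an eigenvalue of $E$ if and only if $\alpha I+Q^{1/2}X_L(\zeta)Q^{1/2}$ is singular. In particular, $\rho<1/w$ whenever $w>0$ is such that
\begin{equation}\label{eq:crit}
\|Q\|\re v^*X_L(\zeta)v>-\alpha\|v\|^2\qquad\text{for all }|\zeta|\le w,\ v\in\C^n\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\cA(\zeta):=(1+\zeta)\cA_{\Delta t}-\zeta\cA_{\delta t}$ is that of \eqref{eq:matching} with blocks $\Phi_\ell(\zeta)$ and $\Gamma_\ell(\zeta)$. In the homogeneous system, the first two lines determine all unknowns from $\Lambda_L$, and they give $Y_\ell=-\alpha^{-1}X_\ell(\zeta)\Lambda_\ell$ by induction. By the third line, $\cA(\zeta)$ is singular exactly when
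$$\det(\alpha I+QX_L(\zeta))=\det(\alpha I+Q^{1/2}X_L(\zeta)Q^{1/2})=0.$$
Since $X_L(0)$ is positive semidefinite, $\cA(0)=\cA_{\Delta t}$ is invertible. The statement on eigenvalues follows from $\cA(\zeta)=\cA_{\Delta t}(I+\zeta E)$. Finally, applying \eqref{eq:crit} to $v=Q^{1/2}u$ shows that $\alpha\|u\|^2+\re v^*X_L(\zeta)v>0$ for every $u\ne0$.
\end{proof}

\section{The optimal bound in the diffusive case}\label{sec:sharp}

Throughout this section we assume that
\begin{equation}\label{eq:H}
\text{$A$ is symmetric negative semidefinite and commutes with $BB^T$.}
\end{equation}

\subsection{Scalar formulation}
Let $-s<0$ be an eigenvalue of $A$. We fix a sub-interval and omit its index, except in $\Delta t_\ell$. The scalar counterparts of $\Phi_{\ell,\tau}$ and $\Gamma_{\ell,\tau}$ are
$$\beta_\tau:=(1+s\tau)^{-\Delta T/\tau},\qquad \gamma_\tau:=m_\tau(1-\beta_\tau^2),\qquad\text{where } m_\tau:=\frac1{s(2+s\tau)}.$$
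We extend them to $\tau=0$ by continuity, and write
\begin{gather*}
\beta:=\beta_{\Delta t_\ell},\qquad \delta\beta:=\beta-\beta_{\delta t},\qquad m:=m_{\delta t},\\
a(\zeta):=\beta+\zeta\,\delta\beta,\qquad \gamma(\zeta):=(1+\zeta)\gamma_{\Delta t_\ell}-\zeta\gamma_{\delta t}.
\end{gather*}
In a common orthonormal eigenbasis of $A$ and $BB^T$, the matrix $X_L(\zeta)$ is diagonal. Each diagonal entry is an eigenvalue of $BB^T$ times the number $\xi_L$ given by
\begin{equation}\label{eq:xi}
\xi_0=0,\qquad \xi_\ell=a_\ell(\zeta)^2\xi_{\ell-1}+\gamma_\ell(\zeta).
\end{equation}
A zero eigenvalue of $A$ gives $\xi_L=T>0$, so only $s>0$ needs to be studied.

We recall two facts from \cite{GKS}. Since
\begin{equation}\label{eq:logbeta}
\ln\beta_\tau=-\Delta T\int_0^1\frac{s\,du}{1+s\tau u},
\end{equation}
$\beta_\tau$ is strictly increasing in $\tau$, and hence $\gamma_\tau$ is strictly decreasing. It follows that
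\begin{equation}\label{eq:parareal}
0\le\frac{\delta\beta}{1-\beta}\le\frac{1-\beta_0}{1-\beta_{\Delta T}}-1=\varrho(s\Delta T)\le\rho_0 .
\end{equation}
In particular, $|a(\zeta)|<1$ for $|\zeta|<1/\rho_0$.

Our analysis starts from the identity
\begin{equation}\label{eq:identity}
\gamma(\zeta)=m\bigl[1-a(\zeta)^2-(1+\zeta)(G-\zeta\,\delta\beta^2)\bigr],
\end{equation}
where $\delta\beta^2$ stands for $(\delta\beta)^2$ and
$$G:=(1-\beta^2)\Bigl(1-\frac{m_{\Delta t_\ell}}{m}\Bigr)=(1-\beta^2)\frac{s(\Delta t_\ell-\delta t)}{2+s\Delta t_\ell}.$$
To verify it, combine $\gamma_{\Delta t_\ell}=m(1-\beta^2-G)$ and $\gamma_{\delta t}=m(1-\beta_{\delta t}^2)$ with
$a(\zeta)^2=(1+\zeta)\beta^2-\zeta\beta_{\delta t}^2+\zeta(1+\zeta)\delta\beta^2$.

\subsection{The worst-case function}
The worst case will turn out to be one coarse step per sub-interval and an exact fine solver. Take therefore $\Delta T=\Delta t_\ell=1$, $\delta t=0$ and $s=x$. Then $m=1/(2x)$, $G=(1-\beta)^2$ and $\delta\beta=\varrho(1-\beta)$, with $\varrho=\varrho(x)$ from \eqref{eq:rho0}. For $0<w<1/\rho_0$, identity \eqref{eq:identity} gives
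\begin{equation}\label{eq:F}
F(x,w):=\frac{-\gamma(w)}{1-a(w)^2}
=\frac1{2x}\left[\frac{(1+w)(1-w\varrho^2)}{(1-w\varrho)(1+2/x+w\varrho)}-1\right].
\end{equation}
We define
$$\kappa(w):=\sup_{x>0}F(x,w).$$

\begin{lemma}\label{lem:R}
The function $\kappa$ is an increasing bijection from $(0,1/\rho_0)$ onto $(0,\infty)$. If $R(\theta)>\rho_0$ is defined by $\kappa(1/R(\theta))=1/\theta$, then
\begin{equation}\label{eq:Rbounds}
\max(\rho_0,r_\theta)\le R(\theta)\le\rho_0+r_\theta,\qquad\text{where } r_\theta:=\frac{\theta}{4(1+\sqrt\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:F} tends to $-1$ as $x\to0$ and to $w$ as $x\to\infty$, locally uniformly in $w$. Hence $\kappa(w)$ is positive, attained, and continuous in $w$. It is strictly increasing, because $-\gamma(w)$ increases and $1-a(w)^2$ decreases with $w$. Choosing $x$ with $\varrho(x)=\rho_0$ shows that $\kappa(w)\to\infty$ as $w\to1/\rho_0$.

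Let $\theta>0$ and $K=1+2x/\theta$. Then $F(x,w)\le1/\theta$ is equivalent to
\begin{equation}\label{eq:Fequiv}
(1+w)(1-w\varrho^2)\le K(1-w\varrho)(1+2/x+w\varrho).
\end{equation}
We have $K(1+2/x)\ge(1+2/\sqrt\theta)^2=1+1/r_\theta$, with equality at $x=\sqrt\theta$. So the right side of \eqref{eq:Fequiv} is at least $1-w^2\varrho^2+(1-w\varrho)/r_\theta$, while the left side equals $1-w^2\varrho^2+w(1-\varrho^2)$. Thus \eqref{eq:Fequiv} holds for all $x$ when $1/w=\rho_0+r_\theta$. This shows that $\kappa(w)\to0$ as $w\to0$, and it proves the upper bound in \eqref{eq:Rbounds}.

For the lower bound we may assume $r_\theta>\rho_0$. Since $\varrho\le\min(1/x,1/2)$, we have $(1+2/x)(1-\varrho)\ge1$, and therefore
$$(1-w\varrho^2)(1+2/x)\ge(1-w\varrho)(1+2/x+w\varrho).$$
For $x=\sqrt\theta$ and $w=1/r_\theta$ we have $1+w=K(1+2/x)$, so the reverse of \eqref{eq:Fequiv} holds. Hence $\kappa(1/r_\theta)\ge1/\theta$, that is, $R(\theta)\ge r_\theta$.
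\end{proof}

\subsection{Location of the eigenvalues}
We return to an arbitrary sub-interval and show that it is no worse than the case above, first for real $\zeta$ and then for complex $\zeta$.

\begin{lemma}\label{lem:real}
Let $s>0$, $0<w<1/\rho_0$ and $\eta:=\kappa(w)\Delta t$. Then
$$\eta\,(1-a(w)^2)+\gamma(w)>0.$$
\end{lemma}

\begin{proof}
Since $0<a(w)<1$, it suffices to treat $\eta=\kappa(w)\Delta t_\ell$. After rescaling time, we may assume that $\Delta t_\ell=1$ and $\Delta T=N\in\mathbb N$. Replacing $\delta t$ by $0$ increases $a(w)$, keeps it below $1$, and strictly decreases $\gamma(w)$. It is therefore enough to prove the non-strict inequality for $\delta t=0$.

Let $b=1/(1+s)$, $f=e^{-s}$ and $\hat a=(1+w)b-wf$, so that $f<b<\hat a<1$. As $b$ is a convex combination of $\hat a$ and $f$, convexity of the $N$th power gives
$$0<a(w)=(1+w)b^N-wf^N\le\hat a^N .$$
Expanding in geometric sums, we obtain
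\begin{align*}
\eta(1-a(w)^2)+\gamma(w)
&\ge\sum_{j=0}^{N-1}\Bigl[\eta(1-\hat a^2)\,\hat a^{2j}+(1+w)b^2\,b^{2j}-w\frac{1-f^2}{2s}f^{2j}\Bigr]\\
&\ge\Bigl[\eta(1-\hat a^2)+(1+w)b^2-w\frac{1-f^2}{2s}\Bigr]\sum_{j=0}^{N-1}f^{2j}.
\end{align*}
The last bracket equals $(1-\hat a^2)(\kappa(w)-F(s,w))\ge0$.
\end{proof}

\begin{lemma}\label{lem:complex}
With the notation of Lemma \ref{lem:real}, let $K:=1+\eta/m$. Then
\begin{equation}\label{eq:disc}
K|a(\zeta)|^2+|1+\zeta|\,|G-\zeta\,\delta\beta^2|<K\qquad\text{for all }|\zeta|\le w.
\end{equation}
\end{lemma}

\begin{proof}
If $\delta t=\Delta t_\ell$, then $G=\delta\beta=0$ and the claim is clear. Otherwise, put
$$\epsilon:=\frac{\delta\beta^2}{G},\qquad \Xi:=\frac{1+w}{1-\epsilon w}-\frac{1-\epsilon w}{\epsilon(1+w)}.$$
Lemma \ref{lem:app1} in the appendix shows that
\begin{equation}\label{eq:tech1}
\epsilon\le\frac19\qquad\text{and}\qquad \Xi\,\delta\beta\le2K\beta .
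\end{equation}
In particular, $P:=(1+w)(1-\epsilon w)>0$. The left side of \eqref{eq:disc} is a sum of moduli of polynomials in $\zeta$, so by the maximum principle we may take $\zeta=we^{i\phi}$. With $t=1-\cos\phi$, we have $|a(\zeta)|^2=a(w)^2-2wt\beta\,\delta\beta$ and
$$|1+\zeta|^2|1-\epsilon\zeta|^2=\bigl[(1+w)^2-2wt\bigr]\bigl[(1-\epsilon w)^2+2\epsilon wt\bigr]\le P^2+2wtP\epsilon\,\Xi .$$
Using $\sqrt u\le(P^2+u)/(2P)$, we get $|1+\zeta||1-\epsilon\zeta|\le P+wt\epsilon\,\Xi$. Hence the left side of \eqref{eq:disc} is at most
$$Ka(w)^2+GP+wt\,\delta\beta\,(\Xi\,\delta\beta-2K\beta)\le Ka(w)^2+GP .$$
Finally, \eqref{eq:identity} and Lemma \ref{lem:real} give
$$m\bigl[K-Ka(w)^2-GP\bigr]=\eta(1-a(w)^2)+\gamma(w)>0.\qedhere$$
\end{proof}

\subsection{Spectral radius estimates}
We can now prove our main result.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:H}. For every decomposition, all time steps and every weight $Q$, we have
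$$\rho<R(\theta).$$
This is optimal for each $\alpha$ and $\Delta t$: the supremum of $\rho$ over all $A<0$, $L$ and $\delta t$ equals $R(\theta)$ already for $n=1$, $B=Q=1$ and $\Delta T_\ell=\Delta t_\ell=\Delta t$.
\end{theorem}

\begin{proof}
Let $w=1/R(\theta)$, so that $\eta=\kappa(w)\Delta t=\alpha/(\|B\|^2\|Q\|)$. Fix $s>0$ and $|\zeta|\le w$. The numbers $m$ and $K$ do not depend on $\ell$. By \eqref{eq:identity}, the recurrence \eqref{eq:xi} reads
\begin{equation}\label{eq:centered}
\xi_\ell-m=a_\ell(\zeta)^2(\xi_{\ell-1}-m)-m(1+\zeta)(G_\ell-\zeta\,\delta\beta_\ell^2).
\end{equation}
By Lemma \ref{lem:complex}, it maps the disc $|\xi-m|<Km$ into itself. This disc contains $\xi_0=0$, and therefore
$$\re\xi_L>m-Km=-\eta.$$
It follows that $\re v^*X_L(\zeta)v>-\eta\|B\|^2\|v\|^2$ for $v\neq0$. This is \eqref{eq:crit}, so $\rho<R(\theta)$.

For optimality, let $\rho_0<r<R(\theta)$ and $w=1/r$. Then $\kappa(w)>1/\theta$, so there is an $x$ with $F(x,w)>1/\theta$. Take the scalar problem of the statement with $A=-x/\Delta t$. As $\delta t\to0$ and $L\to\infty$,
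$$X_L(w)=\gamma(w)\frac{1-a(w)^{2L}}{1-a(w)^2}\longrightarrow-F(x,w)\Delta t<-\alpha .$$
Since $X_L(0)>0$, for small $\delta t$ and large $L$ the function $\alpha+X_L$ has a zero in $(0,w)$. By Lemma \ref{lem:eig}, $E$ has an eigenvalue smaller than $-r$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Under \eqref{eq:H}, we have $\rho<r_\theta+\rho_0$. Moreover, ParaOpt converges for all problems satisfying \eqref{eq:H} and all grids with a given value of $\theta$ if and only if $\alpha\ge\kappa_*\|B\|^2\|Q\|\Delta t$, where
\begin{equation}\label{eq:kstar}
\kappa_*:=\max_{x>0}\ \frac{x-1-(1+x)e^{-x}}{2x\bigl(x+3-(1+x)e^{-x}\bigr)}<\frac1{18}.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:Rbounds}. By Theorem \ref{thm:sharp}, convergence in all cases is equivalent to $R(\theta)\le1$, that is, to $1/\theta\ge\kappa(1)$. The quotient in \eqref{eq:kstar} is $F(x,1)$. It is smaller than $(x-1)/(2x(x+3))$, whose maximum is $1/18$.
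\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}[leftmargin=*]
\item (The constants) For $B=Q=I$, the first claim of Corollary \ref{cor:threshold} is \eqref{eq:new}. By the lower bound in \eqref{eq:Rbounds}, the constant $0.25$ is forced as $\theta\to\infty$, and $\rho_0$ is forced as $\theta\to0$. Evaluating \eqref{eq:kstar} numerically gives $\kappa_*=0.05308\ldots$, attained near $x=3.57$.
\item (Earlier work) For uniform decompositions, the equation $\alpha(1-a^2)+\gamma=0$ behind \eqref{eq:F} appears in the estimate of the isolated eigenvalue in \cite{GKS}, and it is the scalar equation used for terminal costs in \cite{BSM}. What is added here is the identification of the worst grid in Lemma \ref{lem:real}, and the invariant disc of Lemma \ref{lem:complex}. The disc controls $\re\xi_L$, which is what nonuniform decompositions and non-commuting weights require.
\end{enumerate}

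\subsection{A coarse Jacobian without step size restriction}
The divergence for small $\alpha$ is caused by the term $G$ in \eqref{eq:centered}. It measures the gap between the coarse and fine infinite-horizon Gramians, $m_{\Delta t_\ell}$ and $m_{\delta t}$. We can remove it by replacing $\Gamma_{\ell,\Delta t_\ell}$ in $\cA_{\Delta t}$ with
\begin{equation}\label{eq:modified}
\widetilde\Gamma_\ell:=\Gamma_{\ell,\Delta t_\ell}(2I-\Delta t_\ell A)(2I-\delta t A)^{-1}.
\end{equation}
Applying $\widetilde\Gamma_\ell$ costs one more linear solve, and the fixed point of the iteration does not change. Other coarse propagators for ParaOpt are studied in \cite{BSM}, and the infinite-horizon Gramian is used in \cite{KT} to precondition a different method.

\begin{theorem}\label{thm:modified}
Assume \eqref{eq:H}. With the modification \eqref{eq:modified}, we have $\rho<1/2$ for every $\alpha>0$. If in addition $B=Q=I$, and $\Delta T_\ell$ and $\Delta t_\ell$ are independent of $\ell$, then $\rho\le\rho_0$ for every $\alpha>0$.
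\end{theorem}

\begin{proof}
The matrix $\widetilde\Gamma_\ell$ is symmetric positive semidefinite, so Lemma \ref{lem:eig} still applies. Its scalar counterpart is $m(1-\beta^2)$, so \eqref{eq:identity} and \eqref{eq:centered} hold with $G=0$. For $|\zeta|\le2$, estimate \eqref{eq:parareal} gives
$$|a(\zeta)|^2+|\zeta||1+\zeta|\,\delta\beta^2\le\bigl(\beta+2\rho_0(1-\beta)\bigr)^2+6\rho_0^2(1-\beta)^2\le1,$$
because the middle expression is convex in $\beta$ and takes the values $10\rho_0^2<1$ at $\beta=0$ and $1$ at $\beta=1$. Hence \eqref{eq:centered} preserves the disc $|\xi-m|\le m$. So $\re\xi_L\ge0$, and \eqref{eq:crit} holds with $w=2$.

In the uniform case, let $|\zeta|<1/\rho_0$, so that $a=a(\zeta)$ satisfies $|a|<1$. Now $\gamma(\zeta)=m[1+\beta\beta_{\delta t}-(\beta+\beta_{\delta t})a]$, and therefore
$$\xi_L=\gamma(\zeta)\frac{1-a^{2L}}{1-a^2}
=\frac m2\left[\frac{(1-\beta)(1-\beta_{\delta t})}{1-a}+\frac{(1+\beta)(1+\beta_{\delta t})}{1+a}\right](1-a^{2L}).$$
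Both the bracket and the last factor have positive real part, so $\xi_L$ is not a negative real number. Thus $\alpha I+X_L(\zeta)$ is invertible, and $E$ has no eigenvalue of modulus larger than $\rho_0$.
\end{proof}

\section{General control operators and non-symmetric dynamics}\label{sec:general}

We return to the original method and drop \eqref{eq:H}, so that the problem no longer decouples. We assume that each $\Delta t_\ell$ is an integer multiple of $\delta t$, and that the numerical range $\cW(-A):=\{-v^*Av:\|v\|=1\}$ lies in a sector
$$\Sigma_\vartheta:=\{re^{i\phi}: r\ge0,\ |\phi|\le\vartheta\},\qquad 0\le\vartheta<\pi/2 .$$
The quantities $\beta_\tau$, $\beta$, $\delta\beta$ and $a(\zeta)$ are now regarded as functions of $s\in\Sigma_\vartheta$. On each sub-interval we also define, for $0<t\le\Delta T$,
$$e_\tau(t):=(1+s\tau)^{-\lceil t/\tau\rceil},\qquad e:=e_{\Delta t_\ell},\qquad d:=e_{\Delta t_\ell}-e_{\delta t}.$$

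\subsection{An energy estimate}
The following inequality takes the place of the invariant disc.

\begin{lemma}\label{lem:energy}
Let $s\in\Sigma_\vartheta\setminus\{0\}$ and $m:=1/(2\re s+\delta t|s|^2)$. For all $p,q\in\C$,
\begin{equation}\label{eq:energy}
\int_0^{\Delta T}|pe+qd|^2dt+m|\beta p+\delta\beta\,q|^2-m|p|^2\le c_0\,\Delta t\,(1-|\beta|^2)|q|^2,
\end{equation}
where $c_0=1/10$ if $s$ is real, and $c_0=9/(16\cos^2\vartheta)$ in general.
\end{lemma}

\begin{proof}
Since $\Delta t_\ell\le\Delta t$, it suffices to prove \eqref{eq:energy} with $\Delta t_\ell$ in place of $\Delta t$. After rescaling, we may assume $\Delta t_\ell=1$, $\Delta T=N$ and $\delta t=h=1/M$, with $N,M\in\mathbb N$. Let $b=1/(1+s)$ and $f=(1+sh)^{-M}$. The left side of \eqref{eq:energy} is $\cH_N(p+q,q)$, where
$$\cH_N(p,q):=\int_0^N|pe_1-qe_h|^2dt+m|pb^N-qf^N|^2-m|p-q|^2=\sum_{j=0}^{N-1}\cH_1(b^jp,f^jq).$$
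On $(0,1]$ we have $e_1=b$, $\int_0^1e_h\,dt=(1-f)/s$ and $\int_0^1|e_h|^2dt=m(1-|f|^2)$. Expanding the squares, the terms in $|q|^2$ cancel, and we find
$$\cH_1(p,q)=-m(1-h)|bsp|^2+2m\re\bigl(\overline{bsp}\,Dq\bigr),$$
where
\begin{equation}\label{eq:D}
D:=1-(1-f)\Bigl(h+\frac1s\Bigr)=h\sum_{j=1}^{M-1}\bigl(1-(1+sh)^{-j}\bigr).
\end{equation}
If $M=1$, then $\cH_1=0$. Otherwise, $\cH_1(p,q)\le m|D|^2|q|^2/(1-h)$. We claim that
\begin{equation}\label{eq:tech2}
\frac{m|D|^2}{1-h}\le c_0(1-\nu),\qquad\text{where }\nu:=\max(|b|^2,|f|^2).
\end{equation}
Summing over $j$ then gives $\cH_N(p,q)\le c_0(1-\nu^N)|q|^2\le c_0(1-|\beta|^2)|q|^2$, as required.

For real $s$, inequality \eqref{eq:tech2} is Lemma \ref{lem:app2} in the appendix. In general, the bound $|1-(1+sh)^{-j}|\le\min(2,jh|s|)$ gives $|D|\le(1-h)\min(2,|s|/2)$, and we have $\nu\le1/(1+2\re s)$. Since $\min(4,|s|^2/4)\le|s|$, we conclude that
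$$\frac{m|D|^2}{(1-h)(1-\nu)}\le\frac{\min(4,|s|^2/4)}{2\re s}\Bigl(1+\frac1{2\re s}\Bigr)\le\frac1{2\cos\vartheta}+\frac1{16\cos^2\vartheta}\le\frac{9}{16\cos^2\vartheta}.\qedhere$$
\end{proof}

\subsection{Spectral radius estimates}
We express the bound in terms of the linear convergence factor of parareal \cite{GV} on the numerical range,
$$\rho_P:=\max_\ell\ \sup_{s\in\cW(-A)\setminus\{0\}}\frac{|\delta\beta_\ell(s)|}{1-|\beta_\ell(s)|},$$
with $\rho_P=0$ if $A=0$. Differentiating \eqref{eq:logbeta} in $\tau$ and using $|\beta_\tau(s)|\le\beta_\tau(\re s)$, we see that $|\partial_\tau\beta_\tau(s)|\le\partial_\tau\beta_\tau(\re s)/\cos^2\vartheta$. Together with \eqref{eq:parareal}, this gives
$$\rho_P\le\rho_0/\cos^2\vartheta .$$

For non-symmetric $A$ we use the theorem of Crouzeix and Palencia \cite{CP} in its complete form: if $S$ is a square matrix and $H$ is a matrix-valued rational function with no poles in $\cW(S)$, then
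\begin{equation}\label{eq:CP}
\|H(S)\|\le(1+\sqrt2)\sup_{s\in\cW(S)}\|H(s)\|.
\end{equation}
For symmetric $S$, the spectral theorem gives \eqref{eq:CP} with constant $1$.

\begin{theorem}\label{thm:general}
Let $B$ and $Q$ be arbitrary. Set $c=1/10$ if $A$ is symmetric, and $c=10/(3\cos^2\vartheta)$ otherwise. Then $\rho\le r$, where $r$ is the positive root of
$$r(r-\rho_P)=c\,\theta\,(1+r).$$
Hence $\rho\le\rho_P+c\theta+\sqrt{c\theta}$, and ParaOpt converges if $2c\theta<1-\rho_P$. For symmetric $A$, it converges whenever
$$\alpha\ge\tfrac27\,\|B\|^2\|Q\|\,\Delta t .$$
\end{theorem}

\begin{proof}
Let $0<w<1/r$, so that $w\rho_P<1$ and
\begin{equation}\label{eq:wchoice}
c\,\theta\,\frac{w(1+w)}{1-w\rho_P}<1 .
\end{equation}
Fix $|\zeta|\le w$ and choose $\omega\in\C$ with $\omega^2=\zeta(1+\zeta)$. For $0\le\ell\le L$, we introduce the rational functions of $s$
\begin{gather*}
u_\ell:=\prod_{j>\ell}a_j(\zeta),\qquad \tilde u_\ell:=\prod_{j>\ell}a_j(\bar\zeta),\\
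p_\ell:=\frac{u_\ell-\tilde u_\ell}2,\qquad q_\ell:=\frac{\zeta u_\ell-\bar\zeta\tilde u_\ell}2,\qquad q'_\ell:=\frac{\omega u_\ell+\bar\omega\tilde u_\ell}2 .
\end{gather*}

We first bound $X_L(\zeta)$ from below. In this paragraph, all functions of $s$ are evaluated at the real matrix $S:=-A^T$, for which $\cW(S)=\cW(-A)$. Since $\Gamma_{\ell,\tau}=\int_0^{\Delta T_\ell} e_\tau^TBB^Te_\tau\,dt$, we have
$$\Gamma_\ell(\zeta)=\int_0^{\Delta T_\ell}\Bigl[(e+\zeta d)^TBB^T(e+\zeta d)-\omega^2d^TBB^Td\Bigr]dt .$$
By \eqref{eq:X}, $v^*X_L(\zeta)v=\sum_{\ell=1}^L(\tilde u_\ell v)^*\Gamma_\ell(\zeta)\,u_\ell v$. With $\langle z,z'\rangle=z^*z'$, the $\ell$th term is the integral of
$$\bigl\langle B^T(e+\bar\zeta d)\tilde u_\ell v,\ B^T(e+\zeta d)u_\ell v\bigr\rangle-\bigl\langle\bar\omega B^Td\,\tilde u_\ell v,\ \omega B^Td\,u_\ell v\bigr\rangle .$$
Applying $\pm\re\langle z,z'\rangle\ge-\frac14\|z\mp z'\|^2$ to these two inner products yields
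\begin{equation}\label{eq:lower}
\re v^*X_L(\zeta)v\ge-\|B\|^2\sum_{\ell=1}^L\int_0^{\Delta T_\ell}\Bigl[\|(p_\ell e+q_\ell d)v\|^2+\|q'_\ell d\,v\|^2\Bigr]dt .
\end{equation}
The integrands are constant on each fine step. The right side is therefore $-\|B\|^2\|H(S)v\|^2$, where $H$ is a finite column of rational functions with poles on the negative real axis. The matrix $B$ now enters only through its norm.

Next we bound $\|H(s)\|$ for a scalar $s\in\cW(S)$. We have $H(0)=0$, so let $s\neq0$. Note that $p_L=0$ and $p_{\ell-1}=\beta_\ell p_\ell+\delta\beta_\ell\,q_\ell$. We apply Lemma \ref{lem:energy} to the pairs $(p_\ell,q_\ell)$ and $(0,q'_\ell)$ and sum over $\ell$. The terms $m|p_{\ell-1}|^2-m|p_\ell|^2$ telescope to $m|p_0|^2\ge0$, which leaves
$$\|H(s)\|^2\le c_0\Delta t\sum_{\ell=1}^L(1-|\beta_\ell|^2)\bigl(|q_\ell|^2+|q'_\ell|^2\bigr).$$
Since $\omega^2-\zeta^2=\zeta$ and $|\omega|^2\le w(1+w)$, we have
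\begin{align*}
|q_\ell|^2+|q'_\ell|^2&=\tfrac14\bigl(|\zeta|^2+|\omega|^2\bigr)\bigl(|u_\ell|^2+|\tilde u_\ell|^2\bigr)+\tfrac12\re\bigl(\zeta u_\ell\overline{\tilde u_\ell}\bigr)\\
&\le\tfrac12w(1+w)\bigl(|u_\ell|^2+|\tilde u_\ell|^2\bigr).
\end{align*}
Moreover, $|a_\ell(\zeta)|\le|\beta_\ell|+w\rho_P(1-|\beta_\ell|)$ implies $1-|a_\ell(\zeta)|^2\ge(1-w\rho_P)(1-|\beta_\ell|^2)$. Hence
$$(1-w\rho_P)\sum_{\ell=1}^L(1-|\beta_\ell|^2)|u_\ell|^2\le\sum_{\ell=1}^L\bigl(|u_\ell|^2-|u_{\ell-1}|^2\bigr)\le1,$$
and the same holds for $\tilde u_\ell$. Altogether, $\|H(s)\|^2\le c_0\Delta t\,w(1+w)/(1-w\rho_P)$.

As $\frac9{16}(1+\sqrt2)^2<\frac{10}3$, it follows from \eqref{eq:CP} and \eqref{eq:lower} that
$$\re v^*X_L(\zeta)v\ge-c\,\|B\|^2\Delta t\,\frac{w(1+w)}{1-w\rho_P}\,\|v\|^2 .$$
By \eqref{eq:wchoice}, this implies \eqref{eq:crit}. Letting $w\to1/r$ gives $\rho\le r$. The next two claims follow from the quadratic equation for $r$. For symmetric $A$ we have $\rho_P\le\rho_0<0.3$, so $\theta\le7/2$ implies $2c\theta<1-\rho_P$.
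\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}[leftmargin=*]
\item (Comparison with \eqref{eq:old}) For symmetric $A$, Theorem \ref{thm:general} improves on \eqref{eq:old} whenever the latter predicts convergence, although $B$ is arbitrary. Indeed, let $\hat r=0.3+0.79\,\theta/(1+\sqrt\theta)\le1$. Then $\sqrt\theta<1.5$, and $\hat r>0.58$ if $\sqrt\theta\ge0.8$. Distinguishing whether $\sqrt\theta\ge0.8$ or not, we get $(1+\sqrt\theta)(1+1/\hat r)<7.9$. This means $\theta(1+\hat r)<10\,\hat r(\hat r-0.3)$, so $r<\hat r$.
\item (Non-symmetric problems) If $\rho_P<1$, for instance if $\cos^2\vartheta>\rho_0$, then ParaOpt converges under a restriction on $\theta$ that does not involve $n$, $\|A\|$, $L$ or $T$. The recent preprint \cite{OAI} gives \eqref{eq:CP} with constant $2$, which would allow $c=9/(4\cos^2\vartheta)$. We do not rely on it.
\end{enumerate}

\section{Numerical values and a counterexample}\label{sec:num}

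\subsection{Comparison of the bounds}
Table \ref{tab:values} shows how large $\alpha/\Delta t$ must be for each result to guarantee a given convergence factor $r$. The entries are rounded evaluations of the formulas above, and the proofs do not depend on them.

\begin{table}[h]
\centering
\caption{Value of $\alpha/\Delta t$ needed to guarantee $\rho\le r$, for symmetric $A$ and $\|B\|=\|Q\|=1$.}\label{tab:values}
\begin{tabular}{|l||c|c|c|}
\hline
 & $r=1$ & $r=0.5$ & $r=0.4$\\
\hline
Estimate \eqref{eq:old}, $B=Q=I$ & 0.454 & 2.40 & 5.55\\
Theorem \ref{thm:sharp} (optimal), under \eqref{eq:H} & 0.0531 & 0.356 & 0.797\\
Theorem \ref{thm:general}, any $B$ & 0.285 & 1.49 & 3.45\\
\hline
\end{tabular}
\end{table}

In the heat equation experiment of \cite{GKS}, $B$ is the indicator function of a subdomain and $\alpha=10^{-4}$. Such a $B$ does not commute with the Laplacian. Theorem \ref{thm:general} guarantees convergence for $\Delta t\le3.5\cdot10^{-4}$, for any spatial mesh and any number of sub-intervals.

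\subsection{A problem with two states and one control}
The commutation hypothesis in Theorem \ref{thm:sharp} cannot be dropped.

\begin{proposition}\label{prop:counter}
Let $A=\diag(0,-3)$, $B=(1,3)^T/\sqrt{10}$, $Q=I$ and $\Delta T_\ell=\Delta t_\ell=1$, so that $\theta=1/\alpha$. For all sufficiently small $\delta t$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $L=2$, then $\rho>1$ for every $\alpha\le1/15$;
\item if $L=1$, then $\rho>\theta/25$ for every $\alpha>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For real $\zeta$, the matrix $\alpha I+X_L(\zeta)$ is real symmetric, and it is positive definite at $\zeta=0$. If it has a negative eigenvalue at $\zeta=w>0$, then it is singular somewhere in $(0,w)$, and $\rho>1/w$ by Lemma \ref{lem:eig}. By continuity, we may compute with $\delta t=0$. The coarse and fine Gramians are
$$\Gamma_{\ell,1}=\frac1{10}\begin{pmatrix}1&3/4\\3/4&9/16\end{pmatrix},\qquad
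\Gamma_{\ell,0}=\frac1{10}\begin{pmatrix}1&1-e^{-3}\\1-e^{-3}&\frac32(1-e^{-6})\end{pmatrix},$$
and $\Phi_\ell(1)=\diag(1,\frac12-e^{-3})$. This gives
$$10\Bigl(\frac1{15}I+X_2(1)\Bigr)=\begin{pmatrix}8/3&0.7973\ldots\\0.7973\ldots&0.2201\ldots\end{pmatrix}.$$
The determinant is negative, which proves (i). For (ii), the unit vector $v=(3,-4)^T/5$ satisfies
$$v^T\Gamma_{1,1}v=0,\qquad v^T\Gamma_{1,0}v=\frac{9+24(e^{-3}-e^{-6})}{250}>\frac1{25}.$$
Hence $v^T(\alpha I+X_1(25\alpha))v<0$.
\end{proof}

Since $\kappa_*<1/18$, part (i) shows that Corollary \ref{cor:threshold} fails for general $B$. Part (ii) shows that \eqref{eq:old} and \eqref{eq:new}, which grow like $\sqrt\theta$, fail for large $\theta$. For a given $\alpha$, these failures persist if the zero eigenvalue of $A$ is made slightly negative. For symmetric $A$, the bound of Theorem \ref{thm:general} behaves like $\theta/10$ as $\theta\to\infty$, which by (ii) is optimal up to a factor $2.5$. As $\theta\to0$, the bound with $\rho_P=\rho_0$ tends to $\rho_0$, which is optimal by Theorem \ref{thm:sharp}.

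\section{Conclusions}\label{sec:concl}

For diffusive problems with distributed control, the worst-case convergence factor of ParaOpt with implicit Euler is the explicit function $R(\theta)$, and the optimal convergence condition is $\theta\le1/\kappa_*$. Modifying the coarse Gramian removes this condition. For general control operators the worst case is different, but a condition of the same form still suffices, and it extends to sectorial dynamics on which the parareal factor is smaller than one.

We have not determined the optimal threshold for $1/\theta$ when $A$ is symmetric and $B$ is arbitrary; our results place it between $1/15$ and $2/7$. We also do not know an analogue of Theorem \ref{thm:modified} for such $B$. Finally, all our estimates concern the spectral radius, and hence the asymptotic rate of convergence, for linear problems.

\appendix

\section{Proofs of inequalities \eqref{eq:tech1} and \eqref{eq:tech2}}

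\begin{lemma}\label{lem:app1}
In the setting of Lemma \ref{lem:complex}, with $\delta t<\Delta t_\ell$, we have $\epsilon\le1/9$ and $\Xi\le2K\beta/\delta\beta$.
\end{lemma}

\begin{proof}
Let $x=s\Delta t_\ell$, $h=\delta t/\Delta t_\ell$, $N=\Delta T/\Delta t_\ell$ and $z=N(1-h)x^2/(2+x)$. The function $h\mapsto h^{-1}\ln(1+xh)=\int_0^x(1+hu)^{-1}du$ is convex, and $\ln(1+x)\ge2x/(2+x)$. Therefore
$$\ln\frac{\beta}{\beta_{\delta t}}\le N(1-h)\bigl(x-\ln(1+x)\bigr)\le z,\qquad\text{so}\qquad
\frac{\delta\beta}\beta\le1-e^{-z}\le\frac{2z}{2+z}.$$
By the inequality of arithmetic and geometric means,
$$\frac G{\beta^2}=(1-h)x^2\sum_{j=0}^{N-1}(1+x)^{2j}\ge z(2+x)(1+x)^{N-1}.$$
Combining the two estimates gives
\begin{equation}\label{eq:eps}
\epsilon\le\frac{4\Upsilon}{(2+z)^2},\qquad\text{where }\Upsilon:=\frac{z}{(2+x)(1+x)^{N-1}}\le\frac{x\max(1,x)}{(2+x)^2}.
\end{equation}
The bound on $\Upsilon$ follows from $(1+x)^{N-1}\ge1+(N-1)x\ge N\min(1,x)$.

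We now show that $\epsilon\le1/9$. If $x\le1$, then $\epsilon\le\Upsilon\le1/9$. Since $4z/(2+z)^2\le1/2$, we also have $1/\epsilon\ge2(2+x)(1+x)^{N-1}$. This settles the case $x\ge5/2$, and the case $x\ge1$, $N\ge2$. If $N=1$ and $x\le5/2$, then $z\le x^2/(2+x)<2$. As $z/(2+z)^2$ is increasing on $[0,2]$, we obtain $\epsilon\le4x^2/(4+2x+x^2)^2\le1/9$.

The quantity $\Xi$ is increasing in both $w$ and $\epsilon$. If $w\le2$, it follows that $\Xi\le\frac{27}7-\frac73<2\le2K\beta/\delta\beta$.

Let now $2<w<1/\rho_0<3.36$. Then $\kappa(w)\ge F(2,2)=0.336\ldots>1/3$, and so $K\ge1+2\kappa(w)x\ge1+2x/3$. With $k=1/\epsilon\ge9$, we have
$$\frac\Xi\epsilon\le\frac{4.36\,k^2}{k-3.36}-\frac{k(k-3.36)}{4.36}\le4.36\,(k+5.37)-\frac{k(k-3.36)}{4.36}<53,$$
where the last step maximizes a quadratic in $k$. Since $z/(2+z)^3\le1/27$, estimate \eqref{eq:eps} yields
$$\Xi\,\frac{\delta\beta}{2\beta}\le\frac{53}2\cdot\frac{8z\,\Upsilon}{(2+z)^3}\le\frac{212}{27}\,\Upsilon<7.86\,\Upsilon .$$
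It remains to check that $7.86\,\Upsilon\le1+2x/3$. For $x\le1$, this follows from $\Upsilon\le1/9$. For $x\ge1$, it follows from
$$\Bigl(1+\frac{2x}3\Bigr)\frac{(2+x)^2}{x^2}\ge\frac{11}3+\frac{20}{3x}+\frac{2x}3\ge\frac{11+2\sqrt{40}}3>7.88 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:app2}
Let $s>0$, $M\ge2$ and $h=1/M$, and let $D$ be given by \eqref{eq:D}. Then
$$\frac{D^2}{(1-h)\,s(2+sh)}\le\frac1{10}\Bigl(1-\frac1{(1+s)^2}\Bigr).$$
\end{lemma}

This is \eqref{eq:tech2} for real $s$, because then $0<f\le b$.

\begin{proof}
Let $D_0:=1-(1-e^{-s})/s$. Then $D_0\le s/2$, and
\begin{equation}\label{eq:D0}
\frac{1+s}s\,D_0=1-\int_0^1te^{-st}dt\le1 .
\end{equation}
These two bounds, used for $s\le1$ and $s\ge1$ respectively, give $\frac23D_0\le s/(2+s)$. From $sh-\ln(1+sh)\le s^2h^2/2$ we get $f-e^{-s}\le fs^2h/2$, and $M\ge2$ implies $f\le(1+s/2)^{-2}$. Hence
$$0\le D=D_0+\frac{f-e^{-s}}s-h(1-f)\le D_0-h\Bigl(1-f\bigl(1+\frac s2\bigr)\Bigr)\le D_0-\frac{hs}{2+s}\le\Bigl(1-\frac{2h}3\Bigr)D_0 .$$
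As $(1-2h/3)^2\le1-h$ for $h\le1/2$, the left side in the lemma is at most $D_0^2/(2s)$. It therefore suffices to prove that
$$\frac{1+s}s\,D_0\le\sqrt{\frac{2+s}5}.$$
For $s\ge3$, this follows from \eqref{eq:D0}. For $s\le3$, we insert the tangent line bound $e^{-st}\ge e^{-1}(2-st)$ into \eqref{eq:D0}, and find that the left side is at most $1-e^{-1}(1-s/3)$. This affine function equals $1-e^{-1}<\sqrt{2/5}$ at $s=0$ and $1$ at $s=3$. It thus lies below the concave function $\sqrt{(2+s)/5}$ on $[0,3]$.
\end{proof}

\end{document}
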